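\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\pv}[1]{\mathsf{#1}}
\newcommand{\mk}[1]{\underline{#1}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\B}{B}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}
\title[Omega-inequalities via unfoldings]{A short solution of the
  omega-inequality problem for concatenation hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Almeida, Kl\'ima and Kunc proved that inequalities of $\omega$-terms
  can be decided at every level and half level of the
  Straubing-Th\'erien hierarchy. We give a short elementary proof of
  this result, and of the transfer theorem behind it, by comparing two
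  regular languages read off from the terms. The method also shows that
  the enumerability hypothesis of the transfer theorem can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

In 1965, Sch\"utzenberger~\cite{Sch} identified the star-free languages
as those recognized by finite aperiodic monoids. Counting the
alternations between concatenation and Boolean operations needed to
build such a language leads to the dot-depth hierarchy of Cohen and
Brzozowski~\cite{CB} and to the hierarchy of Straubing~\cite{Str} and
Th\'erien~\cite{The}. Both mirror quantifier alternation in first-order
logic~\cite{Tho,PP}. The levels of the second hierarchy correspond to
pseudovarieties of monoids, and its half levels to pseudovarieties of
ordered monoids~\cite{Pin95,PW}. Deciding membership in them is a
long-standing problem, of which Place and Zeitoun~\cite{PZ26} give a
recent account.

The approach of Almeida and Steinberg~\cite{AS} to such questions calls
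for algorithms that compare $\omega$-terms, the terms built with
multiplication and the idempotent power. For the pseudovariety of all
finite aperiodic monoids, an algorithm was found by
McCammond~\cite{McC}; see also \cite{ACZ,HK,GS}. Almeida, Kl\'ima and
Kunc~\cite{AKK} settled the problem for every member of the
Straubing-Th\'erien hierarchy. Their main theorem transfers
decidability from each half level to the next, in any hierarchy whose
basis is aperiodic and recursively enumerable. To prove it, they
establish the completeness of a deductive calculus. This rests on
equidivisibility and openness of multiplication in free pro-aperiodic
monoids, on a delicate repetition theorem for iterated factorizations,
and on a basis of inequalities for the half levels. McCammond's theorem
is needed to make the calculus effective.

The purpose of this paper is to give a proof that uses none of these
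tools. We treat each $\omega$-power as a new letter, and associate with
a term a regular language, consisting of its \emph{unfoldings}. One
induction shows that the unfoldings account for all factorizations of
the term (Section~\ref{sec:unfoldings}). It follows that $u\le v$ holds
in the polynomial closure of~$\pv W$ exactly when every unfolding
of~$u$ can be turned into an unfolding of~$v$ by replacing the pieces
between the original letters by terms equal to them over~$\pv W$. As
the unfoldings of~$v$ form a regular language, only finitely many
replacements matter (Section~\ref{sec:comparing}). The theorem
of~\cite{AKK} and its corollaries follow at once
(Section~\ref{sec:main}). As a complement, we remove the enumerability
hypothesis and recover McCammond's decidability theorem
(Section~\ref{sec:direct}). We do not reprove the axiomatization
\cite[Theorem~8.1]{AKK}, which is a by-product of the calculus.

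Several ideas come from earlier work. Lifting factorizations along an
inequality, and enumerating positive and negative instances separately,
are taken from~\cite{AKK}. The subsequence argument in
Proposition~\ref{p:limit} is a version, for many positions at once, of
arguments in \cite[Theorem~5.1]{AKK} and in the limit point lemma of
Huschenbett and Kufleitner \cite[Section~3]{HK}; van Gool and
Steinberg~\cite{GS} explain the same phenomenon by saturated models.
Regular languages of expansions of $\omega$-terms, over the original
alphabet, were used by Almeida, Costa and Zeitoun~\cite{ACZ}. Our
contribution is to gather all factorizations into one regular language
over an enlarged alphabet, and to decide the inequality on that
language.

\section{Preliminaries}
\label{sec:prelims}

We assume only the basic theory of finite monoids and regular
languages~\cite{Alm,Pin95}.

\subsection{Pseudovarieties and polynomial closure}

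Throughout, \emph{all pseudovarieties consist of finite aperiodic
monoids}, possibly ordered. A pseudovariety of monoids is viewed as a
pseudovariety of ordered monoids by allowing all compatible orders.

Let $\pv U$ be a pseudovariety of ordered monoids and let $A$ be a
finite alphabet. A \emph{$\pv U$-language} is a set $\varphi^{-1}(F)$,
where $\varphi\colon A^*\to M$ is a homomorphism, $M\in\pv U$, and
$F\subseteq M$ is up-closed. A \emph{$\pv U$-monomial} is a product
$L_0a_1L_1\cdots a_kL_k$, where $k\ge0$, the $a_i$ are letters and the
$L_i$ are $\pv U$-languages. By Sch\"utzenberger's theorem, monomials
are star-free, and so they are recognized by finite aperiodic monoids.

For a pseudovariety of monoids $\pv W$, the \emph{polynomial closure}
$\Pol\pv W$ is the pseudovariety of ordered monoids whose languages are
the finite unions of $\pv W$-monomials. For a pseudovariety of ordered
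monoids $\pv V$, let $\B\pv V$ be the pseudovariety of monoids that it
generates. Its languages are the Boolean combinations of
$\pv V$-languages. Both operators preserve aperiodicity. The
\emph{concatenation hierarchy} with basis $\pv W_0$ has \emph{half
levels} $\pv W_{n+1/2}=\Pol\pv W_n$ and \emph{levels}
$\pv W_{n+1}=\B\pv W_{n+1/2}$, for $n\ge0$. The trivial basis gives the
\emph{Straubing-Th\'erien hierarchy}.

A pseudovariety is \emph{recursively enumerable} if an algorithm lists
its members up to isomorphism. If $\pv W$ is recursively enumerable,
then the $\pv W$-monomials can be listed. Hence $\B\Pol\pv W$ is also
recursively enumerable, since it consists of the divisors of finite
products of their syntactic monoids.

\subsection{Omega-terms}

The \emph{$\omega$-terms} over~$A$ are built from the letters and~$1$
by multiplication and the operation $s\mapsto s^\omega$. A homomorphism
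$\varphi$ from $A^*$ to a finite monoid extends to them, with
$\varphi(s^\omega)$ the idempotent power of~$\varphi(s)$. We write
$u\le_{\pv V}v$ if $\varphi(u)\le\varphi(v)$ for all homomorphisms
$\varphi$ into members of~$\pv V$. The \emph{$\omega$-inequality
problem} for~$\pv V$ is to decide this relation, the alphabet being
part of the input. For a pseudovariety of monoids, the relation says
that the identity $u=v$ holds. In particular,
\begin{equation}
  \label{eq:boolean}
  u\le_{\B\pv V}v \iff u\le_{\pv V}v \text{ and } v\le_{\pv V}u .
\end{equation}

We take multiplication of terms to be associative, and erase all
subterms in which no letter occurs. This changes no values. A term is
then a possibly empty string of letters and powers~$s^\omega$, where
$s$ is a nonempty term.

Fix a finite set $\Omega$ of such powers which contains every power
occurring inside one of its members. When an inequality $u\le v$ is
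given, $\Omega$ is the set of all powers occurring in $u$ or~$v$, at
any depth. We regard
\[
  \Gamma=A\cup\Omega
\]
as a finite alphabet, reserving the name \emph{letter} for the elements
of~$A$. Every word of~$\Gamma^*$ is an $\omega$-term, and
$s\in\Gamma^+$ whenever $s^\omega\in\Omega$. We put
$\Omega^1=\Omega\cup\{1\}$, where $1$ is the empty word.

\subsection{Validity of inequalities}

A sequence $(w_n)$ in~$A^*$ \emph{converges} to a term~$t$ if, for each
homomorphism $\varphi$ into a finite aperiodic monoid,
$\varphi(w_n)=\varphi(t)$ for all large~$n$. Convergence is compatible
with products. By aperiodicity, if $w_n\to s$ and $g_n\to\infty$, then
$w_n^{g_n}\to s^\omega$. Hence $t^{(n)}\to t$, where $t^{(n)}\in A^*$
is obtained from~$t$ by replacing every exponent $\omega$ by~$n$.

Let $L=\varphi^{-1}(F)$, where $\varphi$ is a homomorphism into a
finite aperiodic monoid. We say that $t$ \emph{satisfies}~$L$, and
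write $t\models L$, if $\varphi(t)\in F$. Whenever $w_n\to t$, we have
\begin{equation}
  \label{eq:sat}
  t\models L \iff w_n\in L \text{ for all large } n .
\end{equation}
Thus the notion does not depend on~$\varphi$. Applying \eqref{eq:sat}
to the sequences $x_i^{(n)}$, we get, for star-free languages~$L_i$,
\begin{equation}
  \label{eq:product}
  x_i\models L_i\ \ (0\le i\le k) \implies
  x_0a_1x_1\cdots a_kx_k\models L_0a_1L_1\cdots a_kL_k .
\end{equation}

We have $u\le_{\pv V}v$ if and only if $v$ satisfies every
$\pv V$-language that $u$ satisfies; for sufficiency, take for $F$ the
set of elements above~$\varphi(u)$. Write $u\sqsubseteq_{\pv U}v$ if
$v$ satisfies every $\pv U$-\emph{monomial} that $u$ satisfies. A term
satisfies a finite union of star-free languages exactly when it
satisfies one of them. Therefore, for a pseudovariety of
monoids~$\pv W$,
\begin{equation}
  \label{eq:pol}
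  u\le_{\Pol\pv W}v \iff u\sqsubseteq_{\pv W}v .
\end{equation}

\section{Unfoldings of omega-terms}
\label{sec:unfoldings}

The language $E(t)\subseteq\Gamma^*$ of \emph{unfoldings} of a term
$t\in\Gamma^*$ is defined by $E(1)=\{1\}$, $E(a)=\{a\}$ for $a\in A$,
$E(t_1t_2)=E(t_1)E(t_2)$, and
\[
  E(e)=E(s)^+\bigl(e\,E(s)^+\bigr)^+
  \qquad\text{for } e=s^\omega\in\Omega .
\]
This is a nonempty regular language, given by an explicit expression.

\begin{Lemma}
  \label{l:unfoldings}
  Every $y\in E(t)$ has the same value as~$t$ under each homomorphism
  into a finite aperiodic monoid. Moreover, $y$ has a unique expression
  \begin{equation}
    \label{eq:form}
    y=\gamma_0b_1\gamma_1\cdots b_\ell\gamma_\ell
    \qquad(\ell\ge0,\ b_j\in A,\ \gamma_j\in\Omega^1).
  \end{equation}
\end{Lemma}

\begin{proof}
  The first assertion follows by induction from the aperiodic
  identities $ss^\omega=s^\omega s=s^\omega s^\omega=s^\omega$. Also by
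  induction, an unfolding of a nonempty term begins and ends with a
  letter, and contains no two adjacent symbols from~$\Omega$. This
  gives the second assertion.
\end{proof}

A \emph{marking} of a word is obtained by underlining some occurrences
of letters in it. Markings are concatenated like words. We say that a
sequence of markings $w_{n,0}\mk{a_1}w_{n,1}\cdots\mk{a_k}w_{n,k}$ of
words from~$A^*$ \emph{converges} to the marking
$x_0\mk{a_1}x_1\cdots\mk{a_k}x_k$ of a word from~$\Gamma^*$ if
$w_{n,i}\to x_i$ for each~$i$. This convergence, too, is compatible
with products.

\begin{Prop}
  \label{p:limit}
  Let $t\in\Gamma^*$ and $k\ge0$. For each $n$ in an infinite set of
  positive integers, let $m_n$ be a marking of~$t^{(n)}$ with at most
  $k$ marks. Then a subsequence of $(m_n)$ converges to a marking of an
  unfolding of~$t$.
\end{Prop}

\begin{proof}
  We use induction on the size of~$t$ as an $\omega$-term. If $t$ is
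  empty or a letter, there is a constant subsequence. If $t=t_1t_2$
  with both factors nonempty, then $m_n$ is the product of markings of
  $t_1^{(n)}$ and~$t_2^{(n)}$. We extract a subsequence for the first
  factor, then a further one for the second, and multiply the limits.

  Let $t=e=s^\omega$. At most $k$ of the $n$ copies of~$s^{(n)}$ that
  make up $t^{(n)}$ contain a mark. So
  \[
    m_n=(s^{(n)})^{g_{n,0}}\,m_{n,1}\,(s^{(n)})^{g_{n,1}}\cdots
    m_{n,r}\,(s^{(n)})^{g_{n,r}},
  \]
  where $0\le r\le k$, each $m_{n,j}$ is a marking of~$s^{(n)}$ with at
  most $k$ marks, and $g_{n,0}+\dots+g_{n,r}=n-r$. Passing to a
  subsequence, we may assume that $r$ is constant, and that each
  sequence $(g_{n,j})_n$ is constant or tends to infinity. At least one
  of them tends to infinity. After $r$ applications of the induction
  hypothesis, we may also assume that each sequence $(m_{n,j})_n$
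  converges to a marking of a word from~$E(s)$.

  Choose $y\in E(s)$. By Lemma~\ref{l:unfoldings}, the unmarked factor
  $(s^{(n)})^{g_{n,j}}$ converges to $y^g$ if its exponent has the
  constant value~$g$, and to $yey$ otherwise. Multiplying the limits,
  we obtain a marking of a product of words from $E(s)$ and
  $E(s)\,e\,E(s)$, with at least one factor of the second kind. Such a
  product lies in~$E(e)$.
\end{proof}

\section{Comparing unfoldings}
\label{sec:comparing}

Let $\pv U$ be a pseudovariety of ordered monoids. For
$\gamma\in\Omega^1$, and for an unfolding $y$ written as
in~\eqref{eq:form}, put
\begin{align*}
  C_{\pv U}(\gamma)&=\{x\in\Gamma^*:\gamma\le_{\pv U}x\},\\
  S_{\pv U}(y)&=C_{\pv U}(\gamma_0)\,b_1\,C_{\pv U}(\gamma_1)\cdots
  b_\ell\,C_{\pv U}(\gamma_\ell).
\end{align*}
Thus the words of $S_{\pv U}(y)$ arise from~$y$ by keeping its letters
and replacing each $\gamma_j$ by a term above it.

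\begin{Thm}
  \label{t:criterion}
  For $u,v\in\Gamma^*$, we have $u\sqsubseteq_{\pv U}v$ if and only if
  $S_{\pv U}(y)$ meets $E(v)$ for every $y\in E(u)$.
\end{Thm}

\begin{proof}
  Assume the condition on unfoldings, and let $u$ satisfy the
  $\pv U$-monomial $L=L_0a_1L_1\cdots a_kL_k$. By~\eqref{eq:sat}, for
  all large~$n$ the word $u^{(n)}$ has a marking
  $w_{n,0}\mk{a_1}w_{n,1}\cdots\mk{a_k}w_{n,k}$ with $w_{n,i}\in L_i$.
  Proposition~\ref{p:limit} and~\eqref{eq:sat} give an unfolding
  $y=y_0a_1y_1\cdots a_ky_k$ of~$u$ with $y_i\models L_i$. Choose
  $z\in S_{\pv U}(y)\cap E(v)$. Since the letters of~$y$ are kept, we
  can write $z=z_0a_1z_1\cdots a_kz_k$ with $y_i\le_{\pv U}z_i$. Then
  $z_i\models L_i$, so $z\models L$ by~\eqref{eq:product}, and
  $v\models L$ by Lemma~\ref{l:unfoldings}.

  Conversely, assume that $u\sqsubseteq_{\pv U}v$, and write
  $y\in E(u)$ as in~\eqref{eq:form}. Up to isomorphism, there are
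  countably many homomorphisms $\varphi_1,\varphi_2,\dots$ from~$A^*$
  into members of~$\pv U$. For $p\ge1$ and $0\le j\le\ell$, the set
  \[
    L_{p,j}=\{w\in A^*:\varphi_q(\gamma_j)\le\varphi_q(w)
    \text{ for all } q\le p\}
  \]
  is a $\pv U$-language satisfied by~$\gamma_j$. The monomial
  $L_{p,0}b_1L_{p,1}\cdots b_\ell L_{p,\ell}$ is therefore satisfied
  by~$y$, hence by~$u$, and hence by~$v$. So there are
  $n_1<n_2<\cdots$ such that $v^{(n_p)}$ has a marking
  $w_{p,0}\mk{b_1}w_{p,1}\cdots\mk{b_\ell}w_{p,\ell}$ with
  $w_{p,j}\in L_{p,j}$. By Proposition~\ref{p:limit}, a subsequence
  converges to a marking $z_0\mk{b_1}z_1\cdots\mk{b_\ell}z_\ell$ of
  some $z\in E(v)$. Given $q$ and~$j$, a large enough index $p$ of this
  subsequence gives
  $\varphi_q(\gamma_j)\le\varphi_q(w_{p,j})=\varphi_q(z_j)$. Thus
  $\gamma_j\le_{\pv U}z_j$ for all~$j$, and $z\in S_{\pv U}(y)$.
\end{proof}

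As an example, let $\pv U$ be the pseudovariety of semilattices, over
which two terms are equal when they involve the same letters, and let
$e=(ab)^\omega$. Replacing one occurrence of~$e$ by
$e\cdot ab\cdot a\cdot ab\cdot e$ turns any unfolding of~$e$ into an
unfolding of~$eae$. So $e\le eae$ holds in $\Pol\pv U$. The reverse
inequality fails: every unfolding of $eae$ has the factor $aa$, which
survives all replacements and occurs in no unfolding of~$e$.

The criterion depends on only a finite amount of information
about~$\pv U$. To make this precise, fix a homomorphism
$\eta\colon\Gamma^*\to N$ onto a finite monoid. Here $\Gamma^*$ is just
a free monoid: $\eta$ need not respect $\omega$-powers, and $N$ need
not be aperiodic. Let $2^N$ be the monoid of subsets of~$N$. A
\emph{table} is a function $P\colon\Omega^1\to2^N$, and tables are
ordered by pointwise inclusion. The \emph{table of~$\pv U$} is given by
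\[
  T_{\pv U}(\gamma)=\eta\bigl(C_{\pv U}(\gamma)\bigr).
\]
A table $P$ determines a homomorphism $h_P\colon\Gamma^*\to2^N$, with
$h_P(a)=\eta(a)P(1)$ for $a\in A$ and $h_P(e)=P(e)$ for $e\in\Omega$.
For $t\in\Gamma^*$, put
\[
  D_P(t)=\{x\in\Gamma^*: P(1)h_P(y) \text{ meets } \eta(E(t))
  \text{ for every } y\in E(x)\}.
\]
Enlarging $P$ can only enlarge $D_P(t)$.

\begin{Lemma}
  \label{l:tables}
  The language $D_P(t)$ is recognized by the monoid $2^{2^N}$, and an
  automaton for it can be computed from $\eta$, $P$ and~$t$. If $\eta$
  recognizes $E(t)$, then
  \[
    D_{T_{\pv U}}(t)=\{x\in\Gamma^*:x\sqsubseteq_{\pv U}t\}.
  \]
\end{Lemma}

\begin{proof}
  Since $E(xx')=E(x)E(x')$, the map $x\mapsto\{h_P(y):y\in E(x)\}$ is a
  homomorphism $\Gamma^*\to2^{2^N}$. Its values are computable, being
  images of regular languages in a finite monoid. Whether $x$ lies in
  $D_P(t)$ can be read from its value at~$x$.

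  Now let $P=T_{\pv U}$. For $e\in\Omega$ we have
  $C_{\pv U}(1)C_{\pv U}(e)=C_{\pv U}(e)$, so that
  $P(1)h_P(\gamma)=P(\gamma)$ for all $\gamma\in\Omega^1$. For $y$ as
  in~\eqref{eq:form}, this gives
  \[
    P(1)h_P(y)=P(\gamma_0)\eta(b_1)P(\gamma_1)\cdots
    \eta(b_\ell)P(\gamma_\ell)=\eta(S_{\pv U}(y)).
  \]
  If $\eta$ recognizes $E(t)$, then this set meets $\eta(E(t))$ exactly
  when $S_{\pv U}(y)$ meets $E(t)$, and Theorem~\ref{t:criterion}
  applies.
\end{proof}

\section{Main results}
\label{sec:main}

We can now carry decidability through a polynomial closure.

\begin{Thm}
  \label{t:main}
  Suppose that a pseudovariety $\pv W$ of aperiodic monoids is
  recursively enumerable, and that identities of $\omega$-terms are
  decidable in~$\pv W$. Then $\Pol\pv W$ has a decidable
  $\omega$-inequality problem.
\end{Thm}

\begin{proof}
  Given $u$ and~$v$, form $\Gamma$ and compute a homomorphism $\eta$
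  recognizing~$E(v)$. By hypothesis, we can compute the tables
  \[
    P_m(\gamma)=\{\eta(x):x\in\Gamma^*,\ |x|\le m,\
    \gamma\le_{\pv W}x\}\qquad(m\ge0).
  \]
  They are contained in $T_{\pv W}$, and equal to it for large~$m$
  because $N$ and~$\Omega$ are finite. By~\eqref{eq:pol} and
  Lemma~\ref{l:tables}, the inequality $u\le v$ holds in $\Pol\pv W$ if
  and only if $u\in D_{P_m}(v)$ for some~$m$, and each $m$ can be
  tested.

  By~\eqref{eq:pol} again, the inequality fails if and only if some
  $\pv W$-monomial is satisfied by~$u$ but not by~$v$. The monomials
  can be listed, and each can be tested by evaluating $u$ and~$v$ in
  its syntactic monoid. We run the two searches in parallel, and
  exactly one of them succeeds.
\end{proof}

The main theorem of Almeida, Kl\'ima and Kunc and its first application
\cite[Theorem~8.3 and Corollary~8.4]{AKK} are consequences.

\begin{Cor}
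  \label{c:transfer}
  Suppose that $\pv V=\Pol\pv W$ has a decidable $\omega$-inequality
  problem, where $\pv W$ is a recursively enumerable pseudovariety of
  aperiodic monoids. Then the problem is decidable for $\Pol\B\pv V$,
  and indeed for all levels and half levels of the hierarchy with
  basis~$\pv W$.
\end{Cor}

\begin{proof}
  The pseudovariety $\B\pv V$ is aperiodic and recursively enumerable,
  and its identities of $\omega$-terms are decidable
  by~\eqref{eq:boolean}. Apply Theorem~\ref{t:main} to it, and iterate.
\end{proof}

The trivial pseudovariety satisfies every identity, so
Theorem~\ref{t:main} also starts the induction. This gives
\cite[Corollary~8.6]{AKK}.

\begin{Cor}
  \label{c:ST}
  Every level and every half level of the Straubing-Th\'erien hierarchy
  has a decidable $\omega$-inequality problem.\qed
\end{Cor}

\section{Dispensing with enumeration}
\label{sec:direct}

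This section goes beyond the statements of~\cite{AKK} by computing the
relevant table directly. Let $\pv V^d$ be the \emph{dual} of~$\pv V$,
obtained by reversing all orders. Its languages are the complements of
the $\pv V$-languages.

We use one further known fact: for every pseudovariety $\pv U$ of
ordered monoids, the finite unions of $\pv U$-monomials are closed
under intersection. It is due to Arfi~\cite{Arf} in the unordered case
and to Pin~\cite{Pin13} in general; see also \cite[Theorem~29]{PZ19}.
The next lemma restates a standard consequence, which can be found
in~\cite{PZ19}.

\begin{Lemma}
  \label{l:dual}
  If $\pv V=\Pol\pv W$, then the relations $\le_{\Pol\B\pv V}$ and
  $\sqsubseteq_{\pv V^d}$ coincide.
\end{Lemma}

\begin{proof}
  The class of finite unions of $\pv V^d$-monomials is closed under
  union, intersection and the products $(K,L)\mapsto KaL$. It contains
  the complements of the $\pv V$-languages. It also contains the
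  $\pv V$-languages, since $\pv W\subseteq\pv V^d$. Hence it contains
  all $\B\pv V$-monomials. Conversely, each $\pv V^d$-monomial is a
  $\B\pv V$-monomial. Now apply \eqref{eq:pol} to~$\B\pv V$.
\end{proof}

For an input $u\le v$, we now choose $\eta\colon\Gamma^*\to N$ to
recognize $E(v)$ and also the languages $E(\gamma)$ for all
$\gamma\in\Omega^1$.

\begin{Thm}
  \label{t:direct}
  Corollary~\ref{c:transfer} holds for every pseudovariety $\pv W$ of
  aperiodic monoids, whether or not it is recursively enumerable.
\end{Thm}

\begin{proof}
  By Lemmas~\ref{l:dual} and~\ref{l:tables}, to decide whether
  $u\le v$ holds in $\Pol\B\pv V$ it suffices to compute $T_{\pv V^d}$.
  By~\eqref{eq:pol} and Lemma~\ref{l:tables}, the language
  \[
    C_{\pv V^d}(\gamma)=\{x\in\Gamma^*:x\le_{\pv V}\gamma\}
    =D_{T_{\pv W}}(\gamma)
  \]
  is recognized by some homomorphism $\psi\colon\Gamma^*\to2^{2^N}$,
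  which we need not know. Every value of the homomorphism $(\eta,\psi)$
  is attained at a word of length less than $c=|N|\cdot2^{2^{|N|}}$.
  Therefore
  \[
    T_{\pv V^d}(\gamma)=\{\eta(x):|x|<c,\ x\le_{\pv V}\gamma\},
  \]
  and this set is computable by hypothesis. The other levels and half
  levels follow by \eqref{eq:boolean} and iteration.
\end{proof}

For the Straubing-Th\'erien hierarchy $(\pv W_n)$, the algorithm
becomes a simple recursion. Let $\pv U_0$ be the trivial pseudovariety,
let $\pv U_{n+1}$ be the dual of $\pv W_{n+1/2}$, and put
$T_n=T_{\pv U_n}$. By~\eqref{eq:pol} and Lemma~\ref{l:dual}, the
relation $\sqsubseteq_{\pv U_n}$ is validity in $\pv W_{n+1/2}$. So
Lemma~\ref{l:tables} gives
\[
  T_0(\gamma)=N,\qquad T_{n+1}(\gamma)=\eta\bigl(D_{T_n}(\gamma)\bigr),
\]
and $u\le v$ holds in $\pv W_{n+1/2}$ if and only if $u\in D_{T_n}(v)$.

The tables $T_n$ decrease, because the pseudovarieties $\pv U_n$
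increase, and each table determines the next. They are therefore
constant from $n_0=|N|\cdot|\Omega^1|$ onwards. By Sch\"utzenberger's
theorem, every finite aperiodic monoid belongs to some level of the
hierarchy. Hence $u=v$ holds in all finite aperiodic monoids if and
only if $u\in D_{T_{n_0}}(v)$. We thus recover the decidability part of
McCammond's theorem~\cite{McC}.

\begin{Cor}
  It is decidable whether two $\omega$-terms are equal in all finite
  aperiodic monoids.\qed
\end{Cor}

\end{document}
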